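\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.54cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}{Result}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{algo}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Poi}{\mathsf{Poi}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\fs}{f_{\mathrm{sym}}}
\newcommand{\fa}{f_{\mathrm{asym}}}
\DeclareMathOperator{\Var}{Var}

\title{Testing (Conditional) Mutual Information with a Single Statistic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of deciding, from independent samples of discrete random variables $(A,B,C)$, whether $I(A\!:\!C|B)=0$ or $I(A\!:\!C|B)\geq\eps$. We give a short, self-contained proof of the sample complexity upper bound of Seyfried, Sen and Tomamichel, for all alphabet sizes and thresholds. The tester evaluates one weighted collision statistic. Its analysis consists of two moment computations and one use of the Cauchy--Schwarz inequality, and needs neither bucketing nor an equivalence tester.

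For the squared Hellinger distance the argument loses no logarithmic factors. We also give a short proof of the matching lower bound for mutual information testing, where $B$ is trivial.
\end{abstract}

\section{Introduction}

Distribution testing asks how many samples are needed to decide whether an unknown distribution has a given property. One basic property is conditional independence: do three random variables form a Markov chain $A-B-C$? Canonne, Diakonikolas, Kane and Stewart~\cite{CDKS18} gave the first sublinear tester for it, with dependence measured in total variation distance. In applications such as learning tree-structured distributions~\cite{BGPV21}, the relevant measure is instead the conditional mutual information (CMI).

The main theorem of Seyfried, Sen and Tomamichel~\cite{SST25} states that, for alphabet sizes $d_A,d_B,d_C$ with $d_A\geq d_C$, one can tell $I(A\!:\!C|B)=0$ from $I(A\!:\!C|B)\geq\eps$ using $\widetilde O(\max\{\fs,\fa\})$ samples, where
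\begin{align}
\fs&:=\max\left\{\frac{d_A^{1/2}d_B^{3/4}d_C^{1/2}}{\eps},\
\min\left\{\frac{d_A^{1/4}d_B^{7/8}d_C^{1/4}}{\eps},\frac{d_A^{2/7}d_B^{6/7}d_C^{2/7}}{\eps^{8/7}}\right\}\right\},\label{eq:fsym}\\
\fa&:=\min\left\{\frac{d_A^{3/4}d_B^{3/4}d_C^{1/4}}{\eps},\frac{d_A^{2/3}d_B^{2/3}d_C^{1/3}}{\eps^{4/3}}\right\}.\label{eq:fasym}
\end{align}
For mutual information (MI) testing, the case $d_B=1$, they show that this is optimal up to logarithmic factors.

Their proof of the upper bound, the only one we know of, obtains these terms from different subroutines. Here we derive all of them from one statistic. They appear as the four summands of a single inequality, \eqref{eq:four} below.

Section~\ref{sec:overview} states the results and compares the proofs, and Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:reduction} and~\ref{sec:upper} prove the upper bound. Section~\ref{sec:lower} proves the lower bound and can be read independently of them.

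\section{Overview of Results}\label{sec:overview}

\subsection{Problem Setup}

Let $P=P_{ABC}$ be an unknown distribution on $[d_A]\times[d_B]\times[d_C]$, and let $Q:=P_BP_{A|B}P_{C|B}$. By symmetry we assume $d_A\geq d_C$ throughout. We measure dependence by
\[
I(A\!:\!C|B)=D(P\|Q)=\sum_xP(x)\log\frac{P(x)}{Q(x)}
\quad\text{or}\quad
D_H^2(P,Q)=\frac12\sum_x\Big(\sqrt{P(x)}-\sqrt{Q(x)}\Big)^2 .
\]
Fix a threshold $\eps\in(0,1]$.\footnote{Since $I(A\!:\!C|B)\leq\log d_C$, the tester for $\eps=1$ also covers every larger threshold, up to logarithmic factors.} A tester receives i.i.d.\ samples from $P$ and must be correct with probability at least $2/3$ in each of two cases.

\begin{problem}[CMI testing]\label{prob:cmi}
Distinguish $P=Q$ from $I(A\!:\!C|B)\geq\eps$. The least sufficient number of samples is denoted by $\SC_{\mathrm{CMI}}$, or by $\SC_{\mathrm{MI}}$ if $d_B=1$.
\end{problem}

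\begin{problem}[Conditional independence testing in $D_H^2$]\label{prob:hel}
Distinguish $P=Q$ from $D_H^2(P,Q)\geq\eps$. The least sufficient number of samples is denoted by $\SC_{\mathrm{CI},H}$, or by $\SC_{\mathrm{I},H}$ if $d_B=1$.
\end{problem}

\subsection{Our Results in Context}

\begin{result}[CMI testing, upper bound]\label{res:upper}
For all $d_A\geq d_C$, all $d_B$ and all $\eps\in(0,1]$,
\[
\SC_{\mathrm{CI},H}=O\big(\max\{\fs,\fa\}\big),\qquad
\SC_{\mathrm{CMI}}=O\Big(\max\{\fs,\fa\}\cdot\log^{4/3}\frac{2d_C}{\eps}\Big).
\]
\end{result}

These are Theorem~7.1 and Result~2 of~\cite{SST25} in a slightly sharper form. The polylogarithmic factor disappears from the first bound. In the second, it no longer depends on $d_A$ or $d_B$.

\begin{result}[Lower bound and MI testing]\label{res:lower}
Let $d_A\geq d_C\geq2$ and $\eps\leq1/60$. Then $\SC_{\mathrm{CMI}}\geq\SC_{\mathrm{CI},H}=\Omega(\fa)$. For $d_B=1$,
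\[
\SC_{\mathrm{I},H}=\Theta\left(\min\left\{\frac{d_A^{3/4}d_C^{1/4}}{\eps},\frac{d_A^{2/3}d_C^{1/3}}{\eps^{4/3}}\right\}\right),
\qquad \SC_{\mathrm{MI}}=\widetilde\Theta(\SC_{\mathrm{I},H}).
\]
\end{result}

This recovers Result~1 of~\cite{SST25} and the part of their Result~3 that is proved there. The other part of their Result~3, a lower bound in terms of $d_B$ and $\eps$ alone, is quoted from~\cite{CDKS18}, and we do not reprove it. For subsequent work on lower bounds, see~\cite{SMST26}.

\subsection{Methods}

\paragraph*{The earlier proof:}
The tester of~\cite{SST25} first smooths the distribution, and a continuity estimate shows that this preserves the CMI gap. It then separates frequent from rare values of $B$. The frequent part is sampled through queues and cut into a three-dimensional grid of buckets. Heavy, mixed and light buckets are analyzed separately, using an $\ell_2$ equivalence tester and an $\ell_2$ norm estimator from earlier work. The rare part has its own sampler and estimator, and requires a detailed covariance calculation.

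\paragraph*{CMI testing:}
We keep only the mechanism that~\cite{SST25} uses for rare values: pair up samples with equal $B$-coordinate, and multiply counts from independent runs. With suitable weights, this mechanism handles all values of $B$. The weights are a capped variant of the flattening technique of Diakonikolas and Kane~\cite{DK16}. The closest precedent is~\cite{CDKS18}, which flattens both marginals for each value of $B$ and rescales the resulting statistics. Our variance target $\min\{n,d_B\}$ for $n$ samples also comes from there. It was left open in~\cite{SST25} whether that approach could yield improved bounds for CMI.

Three observations make the analysis short.
\begin{enumerate}[label=(\roman*)]
\item Cauchy--Schwarz bounds the mean of the statistic directly in terms of the Hellinger distance. This needs only the \emph{expected reciprocal} of each weight, so no probability has to be estimated accurately and no buckets arise.
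\item Each pair of samples adds $\pm1$ to a single counter. All correlations between counters are then described by one identity, \eqref{eq:moments}.
\item A variance as large as the squared mean is harmless, since we can average a constant number of copies. A crude second-moment bound therefore suffices.
\end{enumerate}

\paragraph*{Reduction to testing in Hellinger distance:}
We use a pointwise inequality from the proof of~\cite[Proposition~2.12]{FO24}, reproved here with a worse constant. Instead of bounding the likelihood ratio $P/Q$ by smoothing, we note that its mean under $P$ is at most $d_C$. Comparing KL divergence and Hellinger distance under such a moment condition goes back to Wong and Shen~\cite{WS95}.

\paragraph*{Lower bounds:}
The hard instance is a variant of the one in~\cite{SST25}, which builds on~\cite{DK16}. We perturb it in pairs, as Paninski does~\cite{Pan08}, so that the standard second-moment calculation has a closed form.

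\section{Preliminaries}\label{sec:prelim}

Logarithms are natural, and $\lesssim$ hides universal constants. We call $x=(a,b,c)$ a \emph{cell}, and the set of cells with a given $b$ a \emph{slice}. Write $p_{a|b}$ and $p_{c|b}$ for the conditional marginals of $P$, and set
\[
p_x:=P_{AC|B}(a,c|b),\quad q_x:=p_{a|b}\,p_{c|b},\quad
h_x:=(\sqrt{p_x}-\sqrt{q_x})^2,\quad s_x:=(\sqrt{p_x}+\sqrt{q_x})^2 .
\]
Sums omit slices with $P_B(b)=0$, as well as cells with $q_x=0$, for which $p_x=0$ too. We have
\begin{equation}\label{eq:basic}
(p_x-q_x)^2=h_xs_x,\qquad \max\{h_x,q_x\}\leq s_x,\qquad \sum_{a,c}h_x\leq2,\qquad \sum_xP_B(b)h_x=2D_H^2(P,Q).
\end{equation}

A \emph{batch} is a sequence of $\Poi(n)$ i.i.d.\ samples from $P$. Within a batch, different slices are independent, and slice $b$ receives $\Poi(\lambda_b)$ samples from $P_{AC|B=b}$, where $\lambda_b:=nP_B(b)$.

\begin{lemma}\label{lem:poi}
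Let $Y\sim\Poi(t)$ with $t>0$, and put $K:=\lfloor Y/2\rfloor$ and $m:=\min\{t,t^2\}$. Then
\begin{enumerate}[label=(\roman*)]
\item $\E[(1+Y)^{-1}]\leq1/t$ and $\E[(1+Y)^{-2}]\leq\min\{1/t,2/t^2\}$,
\item $m/6\leq\E[K]\leq m$ and $\E[K(K-1)]\leq m^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Shifting the index in the Poisson series gives $\E\frac1{Y+1}\leq1/t$ and $\E\frac1{(Y+1)(Y+2)}\leq1/t^2$, which implies (i). The falling factorial $(Y)_j=Y(Y-1)\cdots(Y-j+1)$ has mean $t^j$. The upper bounds in (ii) thus follow from $K\leq\min\{(Y)_1,(Y)_2\}$ and $K(K-1)\leq\min\{(Y)_2,(Y)_4\}$. Finally, $3K\geq Y\mathbf 1[Y\geq2]$, and the right side has mean $t(1-e^{-t})\geq m/2$.
\end{proof}

The lower bound also uses the additivity of $D$ over product distributions, Pinsker's inequality $2\,\mathrm{TV}^2\leq D$, and the standard inequalities $D_H^2\leq D\leq\chi^2$, where $\chi^2(R_1\|R_0):=\sum_y(R_1(y)-R_0(y))^2/R_0(y)$.

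\section{Reducing CMI Testing to Testing in \texorpdfstring{$D_H^2$}{DH2}}\label{sec:reduction}

\begin{lemma}\label{lem:reduction}
If $I(A\!:\!C|B)\geq\eps$, then $D_H^2(P,Q)\geq\eps/L$, where $L:=12+4\log(2d_C/\eps)$.
\end{lemma}

\begin{proof}
Write $\log_+:=\max\{\log,0\}$. For all $u\geq0$,
\begin{equation}\label{eq:pointwise}
2u^2\log u-u^2+1\leq(u-1)^2\big(3+\log_+(u^2)\big).
\end{equation}
Indeed, for $u\leq1$ the inequality $\log u\leq u-1$ bounds the left side by $(u-1)^2(2u+1)$. For $u\geq1$, write $2u^2\log u=2(u-1)^2\log u+2(2u-1)\log u$ and apply $\log u\leq u-1$ to the second summand only.

Let $\rho:=2d_C/\eps$. If $p_x>q_x$, then $h_x\leq p_x$ and $\log(p_x/q_x)\leq\log\rho+p_x/(\rho q_x)$. So \eqref{eq:pointwise} with $u^2=p_x/q_x$, multiplied by $q_x$, gives for every cell
\[
p_x\log\frac{p_x}{q_x}-p_x+q_x\leq(3+\log\rho)\,h_x+\frac{p_x^2}{\rho\,q_x}.
\]
Since $p_x\leq p_{a|b}$, each slice satisfies $\sum_{a,c}p_x^2/q_x\leq\sum_{a,c}p_x/p_{c|b}\leq d_C$. Summing with weights $P_B(b)$ yields $I(A\!:\!C|B)\leq2(3+\log\rho)D_H^2(P,Q)+\eps/2$, as required.
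\end{proof}

A tester for Problem~\ref{prob:hel} with threshold $\eps/L$ therefore solves Problem~\ref{prob:cmi}. Replacing $\eps$ by $\eps/L$ increases \eqref{eq:fsym} and \eqref{eq:fasym} by a factor of at most $L^{4/3}$. Hence the second bound of Result~\ref{res:upper} follows from the first.

\section{Conditional Independence Testing}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Problem~\ref{prob:hel} can be solved with $O(\max\{\fs,\fa\})$ samples.
\end{theorem}

\subsection{Description of the Algorithm}

We use three real parameters, each at least $1$:
\begin{equation}\label{eq:params}
n:=\max\{\fs,\fa\},\qquad V:=\min\{n,d_B\},\qquad \omega:=\sqrt{\frac{d_C\min\{n,d_Ad_B\}}{V}} .
\end{equation}
The universal constants $\beta>0$ and $r\in\mathbb N$ are fixed below. All batches and coins are independent.

\begin{algo}[Conditional independence testing in $D_H^2$]\label{alg}\leavevmode
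\begin{enumerate}
\item \textbf{Weights.} Draw three batches. Let $N_b$ count $b$ in the first, $F_{ab}$ count $(a,b)$ in the second, and $G_{bc}$ count $(b,c)$ in the third. Set
\[
\theta_b:=\frac{\omega}{\omega+N_b},\qquad
W_x:=\frac{1}{1-\theta_b+\theta_b(1+F_{ab})(1+G_{bc})}\in(0,1].
\]
\item \textbf{Signed counts.} Draw a batch. Within each slice, pair up the samples in order of arrival, dropping a leftover sample. Start from $U=0$. For each pair $(a,b,c),(a',b,c')$, toss a fair coin. On heads add $1$ to $U_{(a,b,c)}$, and on tails subtract $1$ from $U_{(a,b,c')}$. Build $U'$ in the same way from another batch, and set
\[
Z:=\sum_xW_xU_xU'_x .
\]
\item \textbf{Decision.} Let $\bar Z$ be the average of $r$ runs of Step~2, all with the same weights. Declare $P=Q$ if and only if $\bar Z<\beta\sqrt V/2$.
\end{enumerate}
\end{algo}

Let $K_b$ be the number of pairs that one batch yields in slice $b$, and let $\kappa_b:=\E[K_b]$. Put $\delta_x:=(p_x-q_x)/2$. The \emph{signal} $\mu:=\sum_b\mu_b$ and the \emph{noise} $v:=\sum_bv_b$ are the functions of the weights given by
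\[
\mu_b:=\kappa_b^2\sum_{a,c}W_x\delta_x^2,\qquad v_b:=\kappa_b^2\sum_{a,c}W_x^2q_x^2 .
\]
Correctness rests on three lemmas, which we prove in the next three subsections.

\begin{lemma}[Moments]\label{lem:moments}
$\E[Z\,|\,W]=\mu$ and $\Var[Z\,|\,W]\lesssim v+\mu+\mu^2$.
\end{lemma}

\begin{lemma}[Noise]\label{lem:noise}
$\E[v]\lesssim V$.
\end{lemma}

\begin{lemma}[Signal]\label{lem:signal}
There is a universal constant $\beta>0$ such that, if $D_H^2(P,Q)\geq\eps$, then $\mu\geq\beta\sqrt V$ with probability at least $19/20$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $P=Q$, then $\mu=0$. By Lemmas~\ref{lem:noise} and~\ref{lem:signal} and Markov's inequality, with probability at least $9/10$ the weights satisfy $v\lesssim V$ and, in the far case, $\mu\geq\beta\sqrt V$. Fix such weights. By Lemma~\ref{lem:moments}, $\bar Z$ has mean $\mu$ and variance $O((V+\mu^2)/r)$, where we used $\mu\leq1+\mu^2\leq V+\mu^2$.

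In either case, a wrong answer requires $|\bar Z-\mu|\geq\frac12\max\{\mu,\beta\sqrt V\}$. By Chebyshev's inequality this has probability $O((1+\beta^{-2})/r)$, which is at most $1/20$ for a large enough constant $r$. Finally, abort if the $2r+3$ batches need more than $20(2r+3)n$ samples. By Markov's inequality this has probability at most $1/20$. The total error probability is at most $1/5$.
\end{proof}

\subsection{Moments of the Statistic}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
Fix the weights and a slice $b$. On this slice, $U$ is a sum of $K_b$ i.i.d.\ increments, independent of $K_b$. An increment has a single nonzero entry. This entry is $+1$ at $x$ with probability $p_x/2$, and $-1$ at $x$ with probability $q_x/2$. Hence, for cells $x,y$ of the slice,
\begin{equation}\label{eq:moments}
\E[U_x]=\kappa_b\delta_x,\qquad
\E[U_xU_y]=\kappa_b(q_x+\delta_x)\mathbf 1[x=y]+\E[K_b(K_b-1)]\,\delta_x\delta_y .
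\end{equation}
Let $Z_b$ be the contribution of the slice to $Z$. Since $U'$ is an independent copy of $U$, we get $\E[Z_b]=\mu_b$. Lemma~\ref{lem:poi}(ii) gives $\E[K_b(K_b-1)]\leq36\kappa_b^2$, so, with sums over the slice,
\begin{align*}
\E[Z_b^2]=\sum_{x,y}W_xW_y\,\E[U_xU_y]^2
&\lesssim\kappa_b^2\sum_xW_x^2q_x^2+\kappa_b^2\sum_xW_x^2\delta_x^2+\Big(\kappa_b^2\sum_xW_x\delta_x^2\Big)^2\\
&\leq v_b+\mu_b+\mu_b^2 .
\end{align*}
The last step uses $W_x\leq1$. The $Z_b$ are independent, so their variances add, and $\sum_b\mu_b^2\leq\mu^2$.
\end{proof}

\subsection{Bounding the Noise}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
We have $W_x\leq\theta_b^{-1}(1+F_{ab})^{-1}(1+G_{bc})^{-1}$, and the three factors are independent. Thus
\[
\E[v_b]\leq\kappa_b^2\;\E[\theta_b^{-2}]\;\sum_a\E\frac{p_{a|b}^2}{(1+F_{ab})^2}\;\sum_c\E\frac{p_{c|b}^2}{(1+G_{bc})^2}.
\]
Since $F_{ab}\sim\Poi(\lambda_bp_{a|b})$, Lemma~\ref{lem:poi}(i) bounds the sum over $a$ by both $1/\lambda_b$ and $2d_A/\lambda_b^2$. The same holds for the sum over $c$, with $d_C$. Also $\E[\theta_b^{-2}]\leq2+2(\lambda_b+\lambda_b^2)/\omega^2\lesssim1+\lambda_b^2/\omega^2$, because $\omega\geq1$. Using $\kappa_b/\lambda_b\leq\min\{1,\lambda_b\}$ from Lemma~\ref{lem:poi}(ii), we obtain
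\[
\E[v_b]\lesssim\frac{\kappa_b^2}{\lambda_b^2}\left(\frac1{\lambda_b^2}+\frac1{\omega^2}\right)\min\{\lambda_b,d_A\}\min\{\lambda_b,d_C\}
\leq\min\{1,\lambda_b\}+\frac{d_C\min\{\lambda_b,d_A\}}{\omega^2}.
\]
As $\sum_b\lambda_b=n$, the right side sums to at most $\min\{n,d_B\}+d_C\min\{n,d_Ad_B\}/\omega^2=2V$.
\end{proof}

\subsection{Bounding the Signal}

\begin{proof}[Proof of Lemma~\ref{lem:signal}]
Let $T_b:=\lambda_b\sum_{a,c}h_x$. By \eqref{eq:basic}, $T_b\leq2\lambda_b$ and $\sum_bT_b\geq2n\eps$. So the slices in $B_+:=\{b:\lambda_b\geq n\eps/(2d_B)\}$ satisfy
\[
T:=\sum_{b\in B_+}T_b\geq n\eps .
\]
Since $4\mu=\sum_x\kappa_b^2W_xh_xs_x$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
T^2\leq4\mu\,\Gamma,\qquad\text{where}\quad
\Gamma:=\sum_{b\in B_+}\frac{\lambda_b^2}{\kappa_b^2}\sum_{a,c}\frac{h_x}{s_x}\cdot\frac1{W_x}.
\end{equation}

We now bound $\E[\Gamma]$. Note that $1/W_x=1+\theta_b(F_{ab}+G_{bc}+F_{ab}G_{bc})$, and that $\E[\theta_b]\leq\min\{1,\omega/\lambda_b\}$ by Lemma~\ref{lem:poi}(i) and $\omega\geq1$. By independence,
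\[
\E[1/W_x]\leq1+\min\{\lambda_b,\omega\}\,(p_{a|b}+p_{c|b}+\lambda_bq_x).
\]
Multiply by $h_x/s_x$ and sum over the slice. Using $q_x\leq s_x$ for the last term and $h_x\leq s_x$ for the others,
\begin{equation}\label{eq:slice}
\sum_{a,c}\frac{h_x}{s_x}\,\E[1/W_x]\leq d_Ad_C+\min\{\lambda_b,\omega\}\,(2d_A+T_b).
\end{equation}
If $\lambda_b\geq1$, then $\lambda_b/\kappa_b\leq6$ by Lemma~\ref{lem:poi}(ii). If $\lambda_b<1$ and $b\in B_+$, then $\lambda_b/\kappa_b\leq6/\lambda_b\leq12d_B/(n\eps)$, and the right side of \eqref{eq:slice} is at most $5d_Ad_C$. Summing over $B_+$ gives
\begin{equation}\label{eq:four}
\E[\Gamma]\lesssim\omega T+d_Ad_Bd_C+\omega\,d_Ad_B+\frac{d_Ad_B^3d_C}{(n\eps)^2}.
\end{equation}
The choice of $n$ in \eqref{eq:params} controls these four terms:
\begin{alignat*}{2}
\omega\sqrt V\leq\sqrt{d_Ad_Bd_C}&\leq n\eps
&\qquad&\text{by the first term of }\fs,\\
d_Ad_Bd_C\sqrt V\leq d_Ad_B^{3/2}d_C&\leq(n\eps)^2
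&&\text{by the first term of }\fs,\\
\omega\,d_Ad_B\sqrt V=d_Ad_B\sqrt{d_C\min\{d_Ad_B,n\}}&\leq(n\eps)^2
&&\text{by }\fa,\\
d_Ad_B^3d_C\sqrt V=d_Ad_B^3d_C\sqrt{\min\{d_B,n\}}&\leq(n\eps)^4
&&\text{by the second term of }\fs.
\end{alignat*}
In the last two lines, solving for $n$ with either entry of the minimum gives the corresponding entry of the minimum in \eqref{eq:fasym} or \eqref{eq:fsym}.

Since $n\eps\leq T$, each term of \eqref{eq:four} is at most $T^2/\sqrt V$. By Markov's inequality, $\Gamma\lesssim T^2/\sqrt V$ with probability at least $19/20$. In that event, \eqref{eq:cs} gives $\mu\gtrsim\sqrt V$.
\end{proof}

This completes the proofs of Theorem~\ref{thm:upper} and Result~\ref{res:upper}.

\section{Lower Bounds for (Conditional) Independence Testing}\label{sec:lower}

\begin{theorem}\label{thm:lower}
If $d_A\geq d_C\geq2$ and $\eps\leq1/60$, then Problem~\ref{prob:hel} requires $\Omega(\fa)$ samples.
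\end{theorem}

This implies Result~\ref{res:lower}. Indeed, $D_H^2\leq D$ gives $\SC_{\mathrm{CMI}}\geq\SC_{\mathrm{CI},H}$. For $d_B=1$ we have $\fs=\sqrt{d_Ad_C}/\eps\leq\fa$, so Result~\ref{res:upper} supplies the matching upper bounds.

\subsection{Description of the Hard Distributions}

Suppose that a tester uses $N\geq1$ samples. By majority voting, which costs a constant factor, we may assume that it errs with probability at most $1/20$. In this section, set
\[
n:=30N,\quad d:=(d_A-1)d_B,\quad \ell:=\lfloor d_C/2\rfloor,\quad \gamma:=60\eps,\quad
\alpha:=\frac{\min\{n,d\}}{100\,d},\quad \tau:=\frac{n\gamma}{d}.
\]
We use $2\ell$ values of $C$, called \emph{columns} and labeled $(i,\sigma)\in[\ell]\times\{\pm1\}$. Pairs $(a,b)$ are called \emph{rows}. Given a bit $X$, we construct a random measure $M$. Each row $(1,b)$ has mass $1/d_B$, spread uniformly over the columns. The other $d$ rows are chosen independently:
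\begin{itemize}
\item With probability $\alpha$ the row is \emph{heavy}. It has mass $1/n$, spread uniformly.
\item Otherwise it is \emph{light} and has mass $\gamma/d$. If $X=0$, this mass is spread uniformly. If $X=1$, it is spread uniformly over the $\ell$ columns $(i,z_i)$, for a fresh uniform $z\in\{\pm1\}^\ell$.
\end{itemize}
Let $|M|\geq1$ be the total mass, and let $P:=M/|M|$.

\begin{lemma}\label{lem:far}
If $X=0$, then $P=Q$. If $X=1$, then $D_H^2(P,Q)\geq\eps$ with probability at least $19/20$.
\end{lemma}

\begin{proof}
If $X=0$, then $C$ is independent of $(A,B)$. Let $X=1$. By Markov's inequality, with probability at least $19/20$ there are at most $\min\{n,d\}/5$ heavy rows. Their total mass is then at most $1/5$. So $|M|\leq3$, and at most $d_B/5$ slices have heavy mass above $1/d_B$.

Each remaining slice has mass at most $3/d_B$, so its row $(1,b)$ ensures $p_{c|b}\geq1/(6\ell)$ for every column. These slices contain at least $3d/5$ light rows. Each such row has $\ell$ cells with $P(x)=0$ and $Q(x)\geq\frac{\gamma}{3d}\cdot\frac1{6\ell}$. Hence $2D_H^2(P,Q)\geq\gamma/30=2\eps$.
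\end{proof}

\subsection{Bounding the Divergence}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Since $d\geq d_Ad_B/2$, it suffices to show
\begin{equation}\label{eq:goal}
(n\eps)^4\gtrsim d^2d_C\min\{n,d\},
\end{equation}
as solving for $n$ then gives $n\gtrsim\fa$. If $\tau>1$, then $n\eps\gtrsim d\geq d_C/2$ and \eqref{eq:goal} holds. So assume $\tau\leq1$.

Draw $\Poi(n|M|)$ samples from $P$, and record for each row the list of columns seen in it. Given $X$, these lists are independent, and those of the rows $(1,b)$ have the same law for both values of $X$. Let $R_X$ be the law of any one of the other $d$ lists.

Interleaving the lists uniformly at random gives i.i.d.\ samples from $P$. By Chebyshev's inequality, there are at least $N$ of them with probability at least $19/20$. By Lemma~\ref{lem:far}, the tester thus recovers either value of $X$ with probability at least $17/20$. Pinsker's inequality, additivity and $D\leq\chi^2$ give
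\begin{equation}\label{eq:need}
d\cdot\chi^2(R_1\|R_0)\gtrsim1 .
\end{equation}

A heavy row receives $\Poi(1)$ samples and a light row receives $\Poi(\tau)$ samples. For a list $y=((i_1,\sigma_1),\dots,(i_j,\sigma_j))$, put $\Lambda(y):=\E_z\prod_{k\leq j}(1+\sigma_kz_{i_k})$. Then
\[
R_0(y)\geq\frac{\alpha e^{-1}}{j!\,(2\ell)^j},\qquad
|R_1(y)-R_0(y)|\leq\frac{\tau^j\,|\Lambda(y)-1|}{j!\,(2\ell)^j}.
\]
Over a uniformly random list of length $j$, the function $\Lambda$ has mean $1$ and second moment $\E(1+\langle z,z'\rangle/\ell)^j$, where $z'$ is an independent copy of $z$. Therefore
\[
\chi^2(R_1\|R_0)\leq\frac e\alpha\sum_{j\geq0}\frac{\tau^{2j}}{j!}\left(\E\Big(1+\frac{\langle z,z'\rangle}{\ell}\Big)^j-1\right)
=\frac{e^{1+\tau^2}}{\alpha}\Big(\cosh(\tau^2/\ell)^\ell-1\Big)\lesssim\frac{\tau^4}{\alpha\ell},
\]
using $\cosh t\leq e^{t^2/2}$ and $\tau\leq1$. With \eqref{eq:need}, this gives $d\tau^4\gtrsim\alpha\ell$, which is \eqref{eq:goal}.
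\end{proof}

\section*{Conclusion}

One weighted collision statistic attains the CMI testing bound of~\cite{SST25} in every parameter regime. Together with the lower bound, it determines the sample complexity of independence testing in $D_H^2$ up to a constant factor.

\subsection*{Open Questions}

The only logarithmic factor left comes from Lemma~\ref{lem:reduction}, and we do not know the optimal such factor for MI or CMI testing. It would also be interesting to find out how much dependence the statistic tolerates in the null case.

\begin{thebibliography}{SMST26}

\bibitem[BGPV21]{BGPV21}
A.~Bhattacharyya, S.~Gayen, E.~Price and N.~V. Vinodchandran.
Near-optimal learning of tree-structured distributions by Chow--Liu.
In \emph{STOC}, 2021.

\bibitem[CDKS18]{CDKS18}
C.~L. Canonne, I.~Diakonikolas, D.~M. Kane and A.~Stewart.
Testing conditional independence of discrete distributions.
In \emph{STOC}, 2018. arXiv:1711.11560.

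\bibitem[DK16]{DK16}
I.~Diakonikolas and D.~M. Kane.
A new approach for testing properties of discrete distributions.
In \emph{FOCS}, 2016. arXiv:1601.05557.

\bibitem[FO24]{FO24}
S.~T. Flammia and R.~O'Donnell.
Quantum chi-squared tomography and mutual information testing.
\emph{Quantum}, 2024. arXiv:2305.18519.

\bibitem[Pan08]{Pan08}
L.~Paninski.
A coincidence-based test for uniformity given very sparsely sampled discrete data.
\emph{IEEE Transactions on Information Theory}, 54(10):4750--4755, 2008.

\bibitem[SMST26]{SMST26}
J.~Seyfried, N.~Mishra, S.~Sen and M.~Tomamichel.
Optimal sample complexity lower bounds on conditional independence testing.
In \emph{COLT}, PMLR 336:5828--5873, 2026.

\bibitem[SST25]{SST25}
J.~Seyfried, S.~Sen and M.~Tomamichel.
Testing (conditional) mutual information.
arXiv:2506.03894, 2025. Extended abstract in \emph{COLT}, PMLR 291:5246--5247, 2025.

\bibitem[WS95]{WS95}
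W.~H. Wong and X.~Shen.
Probability inequalities for likelihood ratios and convergence rates of sieve MLEs.
\emph{The Annals of Statistics}, 23(2):339--362, 1995.

\end{thebibliography}

\end{document}
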